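# Inertial primal-dual proximal methods without correctors: sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when plain inertia can be added to proximal point methods for a convex–concave function that is $\gamma$-strongly convex in the primal variable. The coupling may be non-linear and non-smooth. With primal step length $\tau$ and constant inertia $\alpha<1$, the inertial proximal point method converges on all such problems if and only if $3\alpha<1+2\sqrt{\alpha\tau\gamma}$. This joins the classical bound $\alpha<1/3$ to full inertia at $\tau\gamma=1$. For $\tau\gamma>1$, the FISTA rule gives the non-ergodic rate $O(1/N^2)$ for the dual values and the squared primal error, while for $\tau\gamma<1$ it can fail to converge. For the inertial Chambolle–Pock method, the same rate holds when $\tau\gamma>1+3\sqrt{\tau\sigma}\|K\|$, and no dual step length $\sigma$ guarantees convergence when $\tau\gamma<1$.

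## 1 Introduction

Let $X$ and $Y$ be real Hilbert spaces, and let $\mathcal L(x,y)$ be $\gamma$-strongly convex in $x$ and concave in $y$. We study inertial methods for

$$\min_x\max_y\ \mathcal L(x,y).\tag{1.1}$$

The main example is the saddle point form of $\min_x G(x)+F(Kx)$,

$$\mathcal L(x,y)=G(x)+\langle Kx,y\rangle-F^*(y),\tag{1.2}$$

with $G$ and $F^*$ convex, proper, and lower semicontinuous, and $K$ bounded and linear.

Write $u=(x,y)$ and $H(u):=\partial_x\mathcal L(u)\times\partial_y(-\mathcal L)(u)$. Starting from $u^{-1}=u^0$, the inertial preconditioned proximal point method solves

$$0\in H(u^{k+1})+M(u^{k+1}-\bar u^k),\qquad \bar u^k:=u^k+\alpha_k(u^k-u^{k-1}).\tag{1.3}$$

For step lengths $\tau,\sigma>0$ and a bounded linear $B:X\to Y$, we take

$$M=\begin{pmatrix}\tau^{-1}I&-B^*\\-B&\sigma^{-1}I\end{pmatrix},\qquad \beta:=\sqrt{\tau\sigma}\,\|B\|\le1.\tag{1.4}$$

The choice $B=0$ gives the inertial proximal point method of Alvarez and Attouch [1]. For (1.2), the choice $B=K$ gives the inertial version [7, 18] of the primal-dual proximal splitting (PDPS) of Chambolle and Pock [6]; see [13].

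For minimisation problems, inertia improves the rate of the function values to $O(1/N^2)$ [3, 12]. The standard choice is the FISTA rule

$$\alpha_k=\frac{t_k-1}{t_{k+1}}\quad(k\ge1),\qquad t_0=0,\quad t_{k+1}=\tfrac12+\sqrt{t_k^2+\tfrac14},\tag{1.5}$$

for which $\alpha_k\to1$. For (1.3), however, the a priori rules of [1, 7, 18] stop at $\alpha_k<1/3$, because larger inertia amplifies the rotations generated by the anti-symmetric part of $H$.

Valkonen [26] reports that his work began as an attempt to combine the inertial PDPS with strong convexity based acceleration. He also observed that the FISTA rule helped on a strongly convex denoising problem and failed on his other test problems. His solution was to add a corrector for the anti-symmetry. Other accelerated methods likewise alter the iteration or vary its step lengths [2, 8, 16, 23, 25]. For the related ADMM and Douglas–Rachford methods, plain inertia is analysed in [9, 21] when one term is quadratic. *Our aim is to find out when the unmodified method (1.3), with constant step lengths, tolerates large inertia and is accelerated by it.*

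The answer is governed by the product $\tau\gamma$.

* For $B=0$ and constant $\alpha\in[0,1)$, the method converges on every problem (1.1) if and only if $3\alpha<1+2\sqrt{\alpha\tau\gamma}$ (Theorem 4.3).
* If $\tau\gamma>1+3\beta$, the FISTA rule gives the non-ergodic rate $O(1/N^2)$ (Theorem 4.1). For $\tau\gamma\ge4$ the constants are explicit (Corollary 3.2).
* Both ends of the condition $\tau\gamma>1+3\beta$ are sharp. The FISTA rule can fail whenever $\tau\gamma<1$, both for $B=0$ and for the PDPS with any $\sigma$. For general $B$ it can fail whenever $\tau\gamma<4\beta^2<4$ (Theorem 5.2).

Monotonicity of $H$ alone cannot give these results, since a general monotone operator may rotate within $Y$. We instead follow the values $-\mathcal L(u^k)$. In their increments, the dual variable contributes the terms familiar from FISTA. The primal variable contributes terms of the wrong sign, but these involve only differences of iterates, and strong convexity absorbs them once $\tau\gamma$ is large enough.

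Several ingredients have precedents. For linear systems, Bramble and Pasciak [5] made conjugate gradients applicable by choosing a primal preconditioner smaller than the primal Hessian; the condition $\tau^{-1}<\gamma$ is a non-linear counterpart. Our basic inequality is the standard one of convex–concave interpolation [15], and the advantage of convexity–concavity over monotonicity is also exploited in [24]. The weights with which we sum it are multipliers of Zames–Falb type [17, 27]. Counterexamples obtained by interpolating cycles appear in [10, 11].

We collect the basic estimates in Section 2, and give a short unrolling argument with explicit constants in Section 3. The sharp conditions are proved in Section 4, and the counterexamples are constructed in Section 5. Section 6 states the consequences for the PDPS.

**Notation.** We write $\langle u,v\rangle_M:=\langle Mu,v\rangle$ and $\|u\|_M^2:=\langle u,u\rangle_M$. Subscripts $x$ and $y$ denote components. For a square-summable sequence $(a^k)_{k\in\mathbb Z}$ in a Hilbert space, Parseval's identity gives $\sum_k\langle a^k,a^{k+j}\rangle=\int\cos(j\omega)\,d\nu(\omega)$ for a non-negative measure $\nu$ of mass $\sum_k\|a^k\|^2$. A shift-invariant quadratic form is thus the integral of its *symbol*, obtained by replacing each such sum by $\cos j\omega$. We abbreviate $c:=\cos\omega$.

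## 2 Saddle functions, basic estimates

The following is assumed throughout.

**Assumption 2.1.** The function $\mathcal L$ is real-valued on a product $\Omega=\Omega_X\times\Omega_Y$ of convex sets, relative to which subdifferentials are taken. Each $\mathcal L(\cdot,y)$ is $\gamma$-strongly convex with $\gamma>0$. Each $\mathcal L(x,\cdot)$, extended by $-\infty$, is concave and upper semicontinuous. The operator $H$ is maximal monotone and has a zero $\hat u=(\hat x,\hat y)$.

For (1.2) we take $\Omega=\operatorname{dom}G\times\operatorname{dom}F^*$. The assumption then holds if $G$ is $\gamma$-strongly convex and a saddle point exists.

The point $\hat x$ and the value $\mathcal L(\hat u)$ are unique, but $\hat y$ need not be. The dual function is $\mathcal D(y):=\inf_{x\in\Omega_X}\mathcal L(x,y)$, and its maximum is $\mathcal L(\hat u)$. For iterates of (1.3) and $k\ge1$, put

$$v^k:=u^k-u^{k-1},\qquad d^k:=u^k-\bar u^{k-1},\qquad (p^k,q^k):=-Md^k\in H(u^k),\qquad \ell_k:=\mathcal L(\hat u)-\mathcal L(u^k).$$

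**Lemma 2.2.** For all $i,k\ge1$,

$$\ell_k-\ell_i\le\langle q^k,y^k-y^i\rangle-\langle p^i,x^k-x^i\rangle-\tfrac\gamma2\|x^k-x^i\|^2,\tag{2.1}$$

$$\ell_k\le\langle q^k,y^k-\hat y\rangle-\tfrac\gamma2\|x^k-\hat x\|^2,\tag{2.2}$$

$$-\ell_i\le-\langle p^i,\hat x-x^i\rangle-\tfrac\gamma2\|\hat x-x^i\|^2,\tag{2.3}$$

$$\mathcal L(\hat u)-\mathcal D(y^k)\le\ell_k+\tfrac1{2\gamma}\|p^k\|^2.\tag{2.4}$$

*Proof.* For $(x,y)\in\Omega$, the subgradient inequalities read

$$\begin{aligned}\mathcal L(x,y^i)&\ge\mathcal L(u^i)+\langle p^i,x-x^i\rangle+\tfrac\gamma2\|x-x^i\|^2,\\ \mathcal L(x^k,y)&\le\mathcal L(u^k)+\langle q^k,y^k-y\rangle.\end{aligned}\tag{2.5}$$

Comparing them at $x=x^k$ and $y=y^i$ gives (2.1). Replacing one of the two iterates by $\hat u$, with $0\in H(\hat u)$, gives (2.2) and (2.3). Minimising the first inequality over $x$ gives (2.4). ∎

The FISTA rule satisfies $t_k^2-t_k=t_{k-1}^2$, $\sum_{k=1}^Nt_k=t_N^2$, and $t_N\ge(N+1)/2$ for $N\ge1$. With this rule we use the auxiliary sequence $z^0:=u^0$ and $z^k=(\zeta^k,\eta^k):=u^k+(t_k-1)v^k$. Direct substitution shows that

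$$z^k-z^{k-1}=t_kd^k\qquad\text{and}\qquad t_N^2u^N=\sum_{k=1}^Nt_kz^k.\tag{2.6}$$

We also write $\tilde x^N:=t_N^{-2}\sum_{k=1}^Nt_kx^k$.

Rescaling $x$ by $\tau^{-1/2}$ and $y$ by $\sigma^{-1/2}$ brings (1.3) and (1.4) into *normalised form*. In this form $\tau=\sigma=1$, $\|B\|=\beta$, and the factor of strong convexity is the original product $g:=\tau\gamma$.

## 3 Unrolling with explicit constants

### 3.1 Inertial unrolling

We state the first estimate for possibly inexact steps, since this costs nothing in the proof.

**Theorem 3.1.** Let $M\ge0$ be any self-adjoint operator with $\|(x,0)\|_M^2\le\frac\gamma4\|x\|^2$ for all $x$. Let $z^0=u^0$. For $k\ge1$, set $\bar u^{k-1}=u^{k-1}+t_k^{-1}(z^{k-1}-u^{k-1})$, suppose that $u^k\in\Omega$ and $d^k\in X\times Y$ satisfy

$$\mathcal L(x^k,y)-\mathcal L(x,y^k)+\tfrac\gamma2\|x-x^k\|^2\le\langle d^k,u-\bar u^{k-1}-d^k\rangle_M\qquad(u=(x,y)\in\Omega),\tag{3.1}$$

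and set $z^k=z^{k-1}+t_kd^k$. Then, with $R(y):=\|u^0-(\hat x,y)\|_M$, for all $N\ge1$ and $y\in\Omega_Y$,

$$\mathcal L(\hat u)-\mathcal D(y^N)\le\frac{R(\hat y)^2}{2t_N^2},\qquad\|x^N-\hat x\|^2\le\frac{2R(\hat y)^2}{\gamma t_N^2},\qquad\mathcal L(\tilde x^N,y)-\mathcal D(y^N)\le\frac{R(y)^2+R(\hat y)^2}{2t_N^2}.\tag{3.2}$$

*Proof.* Fix $N$ and $(x,y)\in\Omega$. Within this proof, let $x^{N+1}$ stand for $x$, and put

$$o:=(\hat x,y),\qquad e^k:=t_k(x^{k+1}-x^k),\qquad f^k:=x^k-\hat x+(t_k-1)(x^k-x^{k-1}).$$

Add (3.1) at $(x^{k+1},y)$ with weight $t_k$ and at $(x^{k+1},y^{k-1})$ with weight $t_{k-1}^2$. The latter is omitted for $k=1$. Since $t_k\bar u^{k-1}=(t_k-1)u^{k-1}+z^{k-1}$, we obtain

$$\begin{aligned}&t_k\mathcal L(x^k,y)+t_{k-1}^2\mathcal L(x^k,y^{k-1})-t_k^2\mathcal L(x^{k+1},y^k)+\tfrac\gamma2\|e^k\|^2\\&\qquad\le\langle z^k-z^{k-1},\,o-z^k+(f^k+e^k,0)\rangle_M\\&\qquad\le\tfrac12\|z^{k-1}-o\|_M^2-\tfrac12\|z^k-o\|_M^2+\tfrac\gamma4\|f^k\|^2+\tfrac\gamma4\|e^k\|^2.\end{aligned}$$

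The last step uses the three-point identity, Young's inequality, and the assumption on $M$. By the Cauchy–Schwarz inequality, $\|f^k\|^2\le t_k\|x^k-\hat x\|^2+\|e^{k-1}\|^2$, where $e^0=0$. Summing over $k$ therefore yields

$$\sum_{k=1}^Nt_k\Bigl[\mathcal L(x^k,y)-\tfrac\gamma4\|x^k-\hat x\|^2\Bigr]-t_N^2\Bigl[\mathcal L(x,y^N)-\tfrac\gamma4\|x-x^N\|^2\Bigr]\le\tfrac12R(y)^2.\tag{3.3}$$

For $y=\hat y$, we insert $\mathcal L(x^k,\hat y)\ge\mathcal L(\hat u)+\frac\gamma2\|x^k-\hat x\|^2$ and get

$$\tfrac\gamma4\sum_{k=1}^Nt_k\|x^k-\hat x\|^2+t_N^2\Bigl[\mathcal L(\hat u)-\mathcal L(x,y^N)+\tfrac\gamma4\|x-x^N\|^2\Bigr]\le\tfrac12R(\hat y)^2.$$

The supremum over $x$ gives the first claim. Since $\mathcal L(\hat x,y^N)\le\mathcal L(\hat u)$, the choice $x=\hat x$ gives the second claim, as well as $\frac\gamma4\sum_kt_k\|x^k-\hat x\|^2\le\frac12R(\hat y)^2$. Using this bound and Jensen's inequality in (3.3) gives the third. ∎

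**Corollary 3.2.** If $\tau\gamma\ge4$, then the method (1.3)–(1.5) satisfies (3.2).

*Proof.* By (2.5), exact steps satisfy (3.1) with $d^k=u^k-\bar u^{k-1}$. The recursions of Theorem 3.1 follow from (1.5) and (2.6). ∎

### 3.2 Short steps

Theorem 3.1 also covers methods whose steps must be short, provided that inertia is applied less often. Suppose that a base method maps any point $w$ to a new point $w^+$, and produces $(x',y')\in\Omega$ with

$$\mathcal L(x',y)-\mathcal L(x,y')+\tfrac\gamma2\|x-x'\|^2\le\tfrac12\|w-u\|_{M_0}^2-\tfrac12\|w^+-u\|_{M_0}^2\qquad(u\in\Omega),\tag{3.4}$$

where $M_0$ has the form (1.4). This holds for the PDPS by (2.5). It also holds, with $M_0=\tau^{-1}I$, for the extragradient method with $\tau\le1/L$ when $\nabla\mathcal L$ is $L$-Lipschitz [20].

**Corollary 3.3.** Let $m\tau\gamma\ge8$. In the scheme of Theorem 3.1, take $m$ base steps from $w^0=\bar u^{k-1}$. Let $u^k$ be the mean of the $m$ points $(x',y')$, and let $d^k=\frac12(w^m-w^0)$. Then (3.2) holds with $M=\frac2mM_0$.

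*Proof.* Average (3.4) over the $m$ steps and use Jensen's inequality. The right-hand side telescopes to $\frac1m\langle w^m-w^0,u-\frac12(w^0+w^m)\rangle_{M_0}$, which is that of (3.1). ∎

After $n=mN$ base steps, the dual error is thus at most $4m\|u^0-\hat u\|_{M_0}^2/n^2$. This order of convergence is known for other methods, and the construction is in the spirit of [19]. We now return to inertia on every step.

## 4 Sharp conditions on the step lengths

To get below $\tau\gamma=4$, we also apply (2.1) to iterates that are more than one step apart. At the end of a finite sum we use the following observation: the primal terms of (2.3) are those of (2.1) with $x^k$ replaced by $\hat x$. Continuing the primal sequence by the constant $\hat x$ therefore completes the primal terms to a sum over all indices, whose sign can be read from a symbol.

### 4.1 The FISTA rule

**Theorem 4.1.** Suppose that $\beta<1$ and $\tau\gamma>1+3\beta$. Let $R^2:=\tau^{-1}\|x^0-\hat x\|^2+\sigma^{-1}\|y^0-\hat y\|^2$. There is a constant $C$, depending only on $\tau\gamma$ and $\beta$, such that the method (1.3)–(1.5) satisfies

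$$\mathcal L(\hat u)-\mathcal D(y^N)+\tau^{-1}\|x^N-\hat x\|^2\le\frac{CR^2}{N^2},\qquad\mathcal L(\tilde x^N,y)-\mathcal D(y^N)\le\frac{CR\,(R+\sigma^{-1/2}\|y-\hat y\|)}{N^2}$$

for all $N\ge1$ and $y\in\Omega_Y$. Moreover, $u^N$ converges weakly to a saddle point.

*Proof.* We work in normalised form, and translate so that $\hat u=0$. Only $\|B\|\le\beta$ will be used, so by increasing $\beta$ slightly we may assume $\beta>0$.

The map $\bar u^k\mapsto u^{k+1}$ fixes $0$ and is non-expansive in the equivalent norm $\|\cdot\|_M$. For each fixed $k$, the vectors $u^k,p^k,q^k$ are therefore $O(R)$, and $\ell_k=O(R^2)$ by (2.2) and (2.3). We will fix an index $m$ depending only on $g$ and $\beta$, and write $C_mR^2$ for bounds on terms with indices at most $m+2$. It suffices to treat $N>m+2$.

*Step 1: the weights.* Let $\theta:=(1-\beta)/2$ and

$$b_k:=\theta\alpha_{k-1}t_k^2,\qquad h_k:=(1-\theta)t_k^2-t_k-b_k,\qquad\mu_k:=(1-\theta)t_k^2-h_{k+1}-b_{k+2}.$$

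From $t_{k+1}=t_k+\frac12+\frac1{8t_k}+O(t_k^{-3})$ we get

$$\frac{b_k}{t_k^2}=\theta+O(1/k),\qquad\frac{h_k}{t_k^2}=\beta+O(1/k),\qquad\mu_k=\theta\bigl[t_{k+2}-t_{k+1}(t_{k+2}-t_k)\bigr]\to\frac\theta4.\tag{4.1}$$

Take $m\ge3$ so large that these weights are positive for $k\ge m$. We add the following inequalities:

* for $m\le k\le N$, (2.2) with weight $t_k$, (2.1) for $i=k-1$ with weight $h_k$, and (2.1) for $i=k-2$ with weight $b_k$;
* for $m\le i\le N$, (2.3) with weight $\mu_i$;
* (2.3) for $i=N-1$ with weight $b_{N+1}$, and for $i=N$ with weight $h_{N+1}+b_{N+2}$.

By the definition of $\mu_k$, the values $\ell_m,\dots,\ell_N$ cancel. Let $s_k\ge0$ and $s_i'\ge0$ be the differences between the two sides of (2.2) and (2.3), respectively. Put $\chi^k:=x^k$ for $k\le N$ and $\chi^k:=0$ for $k>N$. The sum gives

$$\sum_{k=m}^Nt_ks_k+(1-\theta)t_N^2s_N'\le\Sigma_Y+\Sigma_X+C_mR^2,\tag{4.2}$$

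where

$$\begin{aligned}\Sigma_Y&:=\sum_{k=m}^N\bigl\langle q^k,\,t_ky^k+h_kv_y^k+b_k(v_y^k+v_y^{k-1})\bigr\rangle,\\ \Sigma_X&:=-\sum_{k=m}^N\bigl\langle p^k,\,h_{k+1}(\chi^{k+1}-\chi^k)+b_{k+2}(\chi^{k+2}-\chi^k)-\mu_kx^k\bigr\rangle\\&\qquad-\frac g2\sum_{k=m}^N\Bigl(h_{k+1}\|\chi^{k+1}-\chi^k\|^2+b_{k+2}\|\chi^{k+2}-\chi^k\|^2+t_k\|x^k\|^2\Bigr).\end{aligned}$$

*Step 2: the dual terms.* Let $e^k:=\eta^k-\eta^{k-1}$. By (2.6),

$$t_kq^k=-e^k+B(\zeta^k-\zeta^{k-1}),\qquad-t_kp^k=\zeta^k-\zeta^{k-1}-B^*e^k.\tag{4.3}$$

Since $b_kv^{k-1}=\theta t_k^2(v^k-d^k)$, the vector paired with $q^k$ in $\Sigma_Y$ equals $t_k(\eta^k-\theta e^k)$. The three-point identity and summation by parts give

$$\Sigma_Y\le C_mR^2-\tfrac12\|\eta^N\|^2+\langle B\zeta^N,\eta^N\rangle-\sum_{k=m}^N\Bigl(\tfrac\beta2\|e^k\|^2+\bigl\langle B((1-\theta)\zeta^{k-1}+\theta\zeta^k),e^k\bigr\rangle\Bigr).\tag{4.4}$$

*Step 3: reduction to constant coefficients.* Let $a^k:=t_k(\chi^k-\chi^{k-1})$ for $k\ge m-1$, and $a^k:=0$ for $k<m-1$. This sequence vanishes for $k>N+1$. Put $r^k:=a^{k-1}+a^{k+1}$, so that $r^{N+1}=a^N$, and

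$$S:=\sum_{k\in\mathbb Z}\|a^k\|^2+\sum_{k=m}^N\bigl(\|e^k\|^2+t_k\|x^k\|^2\bigr)+\|\eta^N\|^2.$$

Insert (4.3) into $\Sigma_X$. In the result and in (4.4), we make two replacements.

First, we replace $\zeta^k=a^k+x^{k-1}$ by $a^k$ for $m-1\le k\le N$. This changes the sequence by at most $(S/t_m)^{1/2}+C_mR$ in the $\ell^2$-norm.

Second, we express the differences of $\chi$ through $a$, and replace the resulting coefficients by their limits. By (4.1), each changes by $O(1/m)$. In particular, the coefficient $\mu_k/t_k$ is replaced by zero.

By the Cauchy–Schwarz and Young inequalities, we obtain

$$\Sigma_X+\Sigma_Y\le Q+Cm^{-1/2}S+C_mR^2,\tag{4.5}$$

with $C$ independent of $m$ and $N$, where

$$\begin{aligned}Q:={}&\sum_{k\in\mathbb Z}\Bigl(\langle a^k-a^{k-1},(1-\theta)a^{k+1}+\theta a^{k+2}\rangle-\tfrac g2\beta\|a^{k+1}\|^2-\tfrac g2\theta\|a^{k+1}+a^{k+2}\|^2\Bigr)\\&-\sum_{k=m}^N\Bigl(\tfrac\beta2\|e^k\|^2+\bigl\langle B((1-\theta)r^k+\theta r^{k+1}),e^k\bigr\rangle+\tfrac g2t_k\|x^k\|^2\Bigr)-\tfrac12\|\eta^N\|^2+\langle Br^{N+1},\eta^N\rangle.\end{aligned}$$

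Extending the first sum to $\mathbb Z$ is justified because its terms vanish for $k>N$, while those with $k<m$ contribute at most $C_mR^2$ in absolute value.

*Step 4: the sign of $Q$.* For $\kappa\in(0,1)$, Young's inequality bounds the terms containing $B$ by

$$\frac{1-\kappa}2\Bigl(\beta\sum_{k=m}^N\|e^k\|^2+\|\eta^N\|^2\Bigr)+\frac\beta{2(1-\kappa)}\Bigl(\sum_{k=m}^N\|(1-\theta)r^k+\theta r^{k+1}\|^2+\beta\|r^{N+1}\|^2\Bigr).$$

By convexity and $\theta+\beta\le1$, the last bracket is at most $\sum_{k\in\mathbb Z}\|r^k\|^2$, which has the symbol $4c^2$. The resulting form in $a$ has the symbol $-f(c)+2\beta c^2\kappa/(1-\kappa)$, where

$$\begin{aligned}f(c)&:=\tfrac g2\bigl(1+(1-\beta)c\bigr)-\beta(\cos\omega-\cos2\omega)-\theta(\cos\omega-\cos3\omega)-2\beta c^2\\&=\tfrac g2\bigl(1+(1-\beta)c\bigr)-\beta(1+c)-2(1-\beta)c(1-c^2)\\&=\tfrac{g-1-3\beta}2\bigl(1+(1-\beta)c\bigr)+\tfrac{1-\beta}2(1+c)(1-2c)^2+\beta\Bigl(1+\tfrac{1-3\beta}2c\Bigr).\end{aligned}$$

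The last two terms are non-negative on $[-1,1]$, so $f\ge\beta(g-1-3\beta)/2>0$. For small $\kappa$ we conclude that $Q\le-\epsilon S$, where $\epsilon>0$ depends only on $g$ and $\beta$.

We now fix $m$ so that also $Cm^{-1/2}\le\epsilon/2$. Then (4.2) and (4.5) give

$$S+\sum_{k=1}^Nt_k\bigl(s_k+\|x^k\|^2\bigr)+t_N^2s_N'\le CR^2.\tag{4.6}$$

*Step 5: the rates.* Since $a^{N+1}=-t_{N+1}x^N$, (4.6) gives $t_N\|x^N\|\le CR$. It also gives $\|z^N\|\le CR$ for every $N$, and hence $t_N\|p^N\|\le CR$ by (4.3). Consequently

$$\ell_N=s_N'-\langle p^N,x^N\rangle+\tfrac g2\|x^N\|^2\le CR^2/t_N^2,$$

and (2.4) proves the first estimate.

By (2.5), $\mathcal L(x^k,y)-\mathcal L(\hat u)\le s_k+\frac g2\|x^k\|^2-\langle q^k,y\rangle$. We sum this with weights $t_k$. The sum $\sum_kt_kq^k$ telescopes by (4.3), so its norm is at most $CR$. Jensen's inequality, (4.6), and the first estimate now prove the second.

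*Step 6: weak convergence.* We compare two solutions, as in the proofs of point convergence for Nesterov's method [4, 14]. By (2.6), $y^N$ is bounded. Since $\mathcal D$ is weakly upper semicontinuous, every weak cluster point $y'$ maximises $\mathcal D$, so $(\hat x,y')$ is a saddle point.

Let $y'$ and $y''$ be two such cluster points. The values of $s_k$ for the two saddle points differ by $\langle q^k,y'-y''\rangle$. Applying (4.6) to both shows that $\sum_kt_k|\langle q^k,y'-y''\rangle|<\infty$. By (4.3), $\langle\eta^N-B\zeta^N,y'-y''\rangle$ converges. By (2.6), so does its weighted mean $\langle y^N-Bx^N,y'-y''\rangle$. As $x^N\to\hat x$, this forces $y'=y''$. ∎

### 4.2 Constant inertia

For $\alpha\in[1/3,1)$ and $w=e^{-\mathrm i\omega}$, put

$$\delta(w):=(1-w)(1-\alpha w),\qquad g_\alpha:=\frac{(3\alpha-1)^2}{4\alpha},\qquad c_\alpha:=\frac{1+\alpha}{4\alpha}.$$

Expanding and completing the square gives

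$$2\operatorname{Re}\delta=4\alpha(c-c_\alpha)^2-g_\alpha.\tag{4.7}$$

The next lemma supplies the weights for (2.1). Let $S_j(w):=1+w+\dots+w^{j-1}$.

**Lemma 4.2.** Let $\alpha\in[1/3,1)$ and $g>g_\alpha$. There are $h_1,\dots,h_J\ge0$ such that $P:=\sum_jh_jS_j$ and $E:=\frac12\sum_jh_j|S_j|^2$ satisfy, on the unit circle,

$$\operatorname{Re}\bigl[(1-\alpha w)\overline P\bigr]>0\qquad\text{and}\qquad\operatorname{Re}\bigl[(1-\alpha w)wP\bigr]<gE.\tag{4.8}$$

*Proof.* It suffices to find infinitely many geometrically decaying weights, because truncation then changes $P$ and $E$ uniformly little.

Write $\Phi:=\operatorname{Re}[(1-\alpha w)\overline P]$. We have $|1-w|^2E=\operatorname{Re}[(1-w)P]$ and $|1-w|^2w=-(1-w)^2$. Multiplying by $|1-w|^2$, we verify from these that

$$\operatorname{Re}[(1-\alpha w)wP]=\Phi-2E\operatorname{Re}\delta.$$

Thus (4.8) is equivalent to

$$0<\Phi<(g+2\operatorname{Re}\delta)E.\tag{4.9}$$

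Take $P=(1+nw)/(1-bw)$ with $b\in(0,1)$ and $0\le n\le1-b$. Its Taylor coefficients $1,\ n+b,\ (n+b)b,\dots$ are non-increasing, and their consecutive differences are the weights $h_j\ge0$. Expansion gives

$$\begin{aligned}|1-bw|^2\Phi&=1-\alpha b-n(\alpha+b)+\bigl(n(1+\alpha b)-\alpha-b\bigr)c+2\alpha bc^2,\\|1-bw|^2E&=\tfrac12\bigl(1+b+n(1+2c-b)\bigr)\ge\tfrac12(1+b)(1-n)\ge\tfrac b2.\end{aligned}\tag{4.10}$$

Suppose that $\alpha>1/3$. Choose $n=\alpha(1-b)/(1+\alpha b)$. The coefficient of $c$ in the first line is then $-4\alpha bc_\alpha$. The constant term minus $2\alpha bc_\alpha^2$ equals $1-\alpha^2>0$ at $b=0$, and $-g_\alpha/2<0$ at $b=1$. It therefore vanishes for some $b\in(0,1)$, and for this $b$ we have $|1-bw|^2\Phi=2\alpha b(c-c_\alpha)^2$. By (4.7) and (4.10),

$$0\le\Phi\le4\alpha(c-c_\alpha)^2E<(g+2\operatorname{Re}\delta)E.$$

Increasing $h_1$ by a small $\epsilon>0$ adds $\epsilon(1-\alpha c)>0$ to $\Phi$ and preserves the strict upper bound. This proves (4.9).

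If $\alpha=1/3$, take $n=0$ and $b$ close to $1$. The first polynomial in (4.10) has the discriminant $(17b-1)(b-1)/9<0$, so it is positive. As $b\to1$, it tends uniformly to $\frac23(1-c)^2$, while $|1-bw|^2(g+2\operatorname{Re}\delta)E$ tends uniformly to $g+\frac43(1-c)^2$. Again (4.9) follows. ∎

We use two results of Alvarez and Attouch [1] on the inertial proximal point method for a maximal monotone operator with a zero, with constant step length and constant inertia $\alpha\in[0,1)$. The iterates converge weakly to a zero if $\sum_k\|u^k-u^{k-1}\|^2<\infty$, and this condition holds automatically if $\alpha<1/3$.

**Theorem 4.3.** Let $B=0$ and $\alpha_k\equiv\alpha\in[0,1)$, and fix $\tau,\sigma,\gamma>0$. The iterates of (1.3) converge weakly to a saddle point for every problem satisfying Assumption 2.1 and every $u^0$ if and only if

$$3\alpha<1+2\sqrt{\alpha\tau\gamma}.\tag{4.11}$$

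*Proof.* We work in normalised form. If $\alpha<1/3$, then (4.11) holds and so does convergence. For $\alpha\ge1/3$, (4.11) says that $g>g_\alpha$.

*Sufficiency.* Take the weights of Lemma 4.2 and $N>2J$. For $1\le i\le N$ and $1\le j\le J$, we add with weight $h_j$ the inequality (2.1) for $k=i+j$ if $i+j\le N$, and (2.3) otherwise. All $\ell_k$ with $k>J$ cancel.

Set $u^k:=u^0$ for $k<0$. Continue the primal sequence by $\chi^k:=x^k$ for $k\le N$ and $\chi^k:=\hat x$ for $k>N$, and put $a^k:=\chi^k-\chi^{k-1}$. Continue the dual velocities by $e^k:=v_y^k$ for $k\le N$ and $e^k:=\alpha^{k-N}v_y^N$ for $k>N$. The summed inequality becomes

$$\begin{aligned}0\le C&-\sum_{k\in\mathbb Z}\sum_jh_j\langle e^k-\alpha e^{k-1},\,e^k+\dots+e^{k-j+1}\rangle\\&+\sum_{i\in\mathbb Z}\sum_jh_j\Bigl(\langle a^i-\alpha a^{i-1},\,a^{i+1}+\dots+a^{i+j}\rangle-\tfrac g2\|a^{i+1}+\dots+a^{i+j}\|^2\Bigr).\end{aligned}$$

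Indeed, the terms with $k>N$ or $i>N$ vanish. The finitely many terms added at the beginning do not depend on $N$, and are absorbed into $C$.

The two double sums have the symbols $\operatorname{Re}[(1-\alpha w)\overline P]$ and $\operatorname{Re}[(1-\alpha w)wP]-gE$. By (4.8), $\sum_k(\|e^k\|^2+\|a^k\|^2)$ is bounded independently of $N$. Hence $\sum_k\|v^k\|^2<\infty$, and [1] gives weak convergence.

*Necessity.* Suppose that $g\le g_\alpha$, so that $\alpha>1/3$ and $c_\alpha\in(\frac12,1)$. Choose $\omega\in(0,\pi)$ with $\cos\omega=c_\alpha$, and put $\lambda:=-\delta(e^{-\mathrm i\omega})$. By (4.7), $2\operatorname{Re}\lambda=g_\alpha$.

On $\mathbb R\times\mathbb R$, consider $\mathcal L(x,y)=\frac{g_\alpha}2x^2+|\lambda|xy$. It satisfies Assumption 2.1, and its only saddle point is $0$. The matrix $H$ has trace $g_\alpha$ and determinant $|\lambda|^2$, so $\lambda$ is an eigenvalue. Applying a corresponding left eigenvector to $u^k$ gives scalars with

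$$(1+\lambda)\phi_{k+1}=(1+\alpha)\phi_k-\alpha\phi_{k-1},$$

and we choose $u^0$ so that $\phi_{-1}=\phi_0\ne0$. One characteristic root is $e^{\mathrm i\omega}$. The other has modulus $\alpha/|1+\lambda|<1$, so it cannot by itself produce these initial values. Hence $\phi_k\not\to0$. ∎

## 5 Cycles

Counterexamples for the FISTA rule have to allow for the varying parameters and for the start from rest. The next lemma reduces this to finding a cycle for $\alpha=1$. We work in normalised form with $\mathcal L$ as in (1.2).

**Lemma 5.1.** Let $K,B:X_0\to Y_0$ be linear maps between Euclidean spaces, and let $u^k=(x^k,y^k)$, $k\in\mathbb Z$, have period $n\ge2$. With $d^k:=u^k-2u^{k-1}+u^{k-2}$, put

$$P^k:=-d_x^k+B^*d_y^k-K^*y^k,\qquad Q^k:=-d_y^k+Bd_x^k+Kx^k.$$

Suppose that, for all $k$ and all $j\not\equiv0\pmod n$,

$$\langle P^k,x^k-x^{k-j}\rangle-\tfrac g2\|x^k-x^{k-j}\|^2>0,\qquad\langle Q^k,y^k-y^{k-j}\rangle>0.\tag{5.1}$$

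Let $\alpha_k\in[0,1]$ tend to $1$. Then there are a $g$-strongly convex $G$ on $X_0\times\mathbb R$ and a strongly convex $F^*$ on $Y_0\times\mathbb R$ with the following property. The method (1.3), with $K$ and $B$ extended by zero, has a sequence of iterates whose component in $X_0\times Y_0$ is $(u^k)_{k\ge0}$. In particular, neither the primal nor the dual error tends to zero.

*Proof.* By periodicity, there is $\rho\in(0,g]$ such that the second expression in (5.1) exceeds $\frac\rho2\|y^k-y^{k-j}\|^2$.

For $k\ge1$, define $\tilde P^k$ and $\tilde Q^k$ like $P^k$ and $Q^k$, but with the actual differences $d^k=u^k-\bar u^{k-1}$, where $\bar u^0=u^0$. Then $\tilde P^k-P^k\to0$ and $\tilde Q^k-Q^k\to0$. The strict inequalities therefore hold for $\tilde P^k$ and $\tilde Q^k$ once $k$ exceeds some $m$.

The extra coordinate will repair the first $m$ steps. For $0<t<\min\{1/3,1/(1+g)\}$, let

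$$\xi^{-1}=\xi^0=1,\qquad\xi^{k+1}=t\bigl(\xi^k+\alpha_k(\xi^k-\xi^{k-1})\bigr).$$

Then $\xi^k\to0$, and $\bar\xi^{k-1}-\xi^k=g'\xi^k$ for $g':=t^{-1}-1>g$. As $\xi^k$ is a polynomial of degree exactly $k$ in $t$, we can choose $t$ so that the $\xi^k$, $k\ge0$, are distinct and non-zero. Consequently $\inf_{j\ne k}|\xi^j-\xi^k|>0$ for each $k\ge1$.

For $\Lambda>0$, put

$$\mathbf x^k:=(x^k,\Lambda\xi^k),\qquad\mathbf p^k:=(\tilde P^k,g'\Lambda\xi^k),\qquad G_k:=\tfrac{g'}2(\Lambda\xi^k)^2,$$

and $\psi_k(\mathbf x):=G_k+\langle\mathbf p^k,\mathbf x-\mathbf x^k\rangle+\frac g2\|\mathbf x-\mathbf x^k\|^2$. For $j,k\ge1$,

$$G_j-\psi_k(\mathbf x^j)=\tfrac{g'-g}2\Lambda^2(\xi^j-\xi^k)^2+\langle\tilde P^k,x^k-x^j\rangle-\tfrac g2\|x^k-x^j\|^2.$$

This is non-negative for $k>m$. For large $\Lambda$, it is also non-negative for $k\le m$. Thus $G:=\sup_{k\ge1}\psi_k$ is finite and $g$-strongly convex, with $G(\mathbf x^k)=G_k$ and $\mathbf p^k\in\partial G(\mathbf x^k)$.

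The same construction with $(y^k,\tilde Q^k,\rho)$ in place of $(x^k,\tilde P^k,g)$ gives $F^*$. The two subdifferential inclusions are exactly (1.3).

By (5.1), neither $x^k$ nor $y^k$ is constant, so neither converges. As $\mathcal D$ is strongly concave, the dual values cannot converge to the maximum. ∎

**Theorem 5.2.** Let $\alpha_k\in[0,1]$ tend to $1$, as in the FISTA rule. In each of the following cases, there are a finite-dimensional problem (1.2) satisfying Assumption 2.1 and an initial point for which neither $\|x^N-\hat x\|$ nor $\mathcal L(\hat u)-\mathcal D(y^N)$ tends to zero.

1. $\tau\gamma<1$, either $B=0$ or $B=K$, and $\sigma$ and $\|K\|$ have any prescribed values with $0<\tau\sigma\|K\|^2\le1$.
2. $\tau\gamma<4\beta^2$ for a prescribed $\beta\in(0,1)$, with a suitable $B$ satisfying (1.4).

*Proof.* In both cases the iterates are unique, because $M$ is positive definite or the method is the PDPS. It therefore suffices to verify (5.1). We identify $\mathbb C$ with $\mathbb R^2$. Take $n$ to be a large multiple of $6$, and put

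$$\varepsilon:=2\pi/n,\qquad w:=e^{-\mathrm i\varepsilon},\qquad r:=|1-w|^2,\qquad\delta:=(1-w)^2=-rw.$$

*Case 1.* Let $X_0=\mathbb C^2$, $Y_0=\mathbb C$, $K(x_1,x_2)=sx_1$, and $B=\vartheta K$, where $s\in(0,1]$ and $\vartheta\in\{0,1\}$ are prescribed. For $b>0$, take

$$x^k=\bigl(s^{-1}e^{\mathrm i\varepsilon k},\,e^{\mathrm i\pi k/3}\bigr),\qquad y^k=\frac{1+\vartheta\delta}{b+\delta}\,e^{\mathrm i\varepsilon k}.$$

Then $Q^k=by^k$, so the second inequality of (5.1) holds. Moreover,

$$P^k=\bigl(Ax_1^k,\,e^{-\mathrm i\pi/3}x_2^k\bigr),\qquad A=-\delta-s^2\,\frac{1-\vartheta^2\delta^2}{b+\delta}.$$

By continuity in $b$ for fixed $n$, it suffices to verify the first inequality at $b=0$, where $A=s^2\overline w/r+(1-s^2\vartheta^2)rw$.

Represent $j$ modulo $n$ so that $l:=j+1$ satisfies $|l|\le n/2$. The first component contributes

$$\frac{\cos\varepsilon-\cos l\varepsilon}r+O(\varepsilon^2j^2)=\frac12\left(\frac{\sin^2(l\varepsilon/2)}{\sin^2(\varepsilon/2)}-1\right)+O(\varepsilon^2j^2),$$

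uniformly in $j$. The second contributes

$$\frac12-\cos\frac{(j-1)\pi}3-g\Bigl(1-\cos\frac{j\pi}3\Bigr)\ge-\frac32.$$

For $|l|\ge4$, the total is at least $2l^2/\pi^2-2-O(\varepsilon^2l^2)\ge l^2\bigl(2/\pi^2-1/8-O(\varepsilon^2)\bigr)$, which is positive for large $n$. For the six remaining values of $j$, the total has the following limits as $n\to\infty$.

| $j$ | $-4$ | $-3$ | $-2$ | $-1$ | $1$ | $2$ |
|---|---|---|---|---|---|---|
| limit | $4-\frac32g$ | $\frac52-2g$ | $\frac32(1-g)$ | $\frac12(1-g)$ | $1-\frac12g$ | $4-\frac32g$ |

All are positive because $g<1$.

*Case 2.* Let $X_0=Y_0=\mathbb C$, and pick $g_1\in(g,4\beta^2)$. Let $B$ and $K$ be multiplication by $\beta$ and $\mathrm is$, respectively, where $s:=-g_1\varepsilon/(2\beta)$. Take

$$x^k=e^{\mathrm i\varepsilon k},\qquad y^k=\frac{g_1+\delta}{\beta\delta+\mathrm is}\,e^{\mathrm i\varepsilon k}.$$

Then $P^k=g_1x^k$, so the first inequality of (5.1) holds. Using $\delta=-\varepsilon^2+\mathrm i\varepsilon^3+O(\varepsilon^4)$, we find that $Q^k=by^k$ with

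$$b=\frac{(\beta\delta+\mathrm is)^2}{g_1+\delta}-\delta=\Bigl(1-\frac{g_1}{4\beta^2}\Bigr)\varepsilon^2+O(\varepsilon^4).$$

Hence $\varphi:=\arg b=O(\varepsilon^2)$, so $|\varphi|<\varepsilon/2$ for large $n$. The second expression in (5.1) equals $|b||y^k|^2\bigl(\cos\varphi-\cos(\varphi+j\varepsilon)\bigr)$, which is then positive for $j\not\equiv0\pmod n$. ∎

Letting $\beta\uparrow1$ in the second case shows that the constant $4$ in Corollary 3.2 cannot be lowered for general preconditioners.

## 6 Inertial primal-dual proximal splitting

### 6.1 Step length rules

For (1.2) and $B=K$, the method (1.3) reads

$$\left\{\begin{aligned}(\bar x^k,\bar y^k)&:=(x^k,y^k)+\alpha_k(x^k-x^{k-1},\,y^k-y^{k-1}),\\x^{k+1}&:=\operatorname{prox}_{\tau G}(\bar x^k-\tau K^*\bar y^k),\\y^{k+1}&:=\operatorname{prox}_{\sigma F^*}\bigl(\bar y^k+\sigma K(2x^{k+1}-\bar x^k)\bigr),\end{aligned}\right.\tag{6.1}$$

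and the dual function is $\mathcal D(y)=-G^*(-K^*y)-F^*(y)$.

**Theorem 6.1.** Let $G$ be $\gamma$-strongly convex, and suppose that (1.2) has a saddle point $\hat u$. Run (6.1) with the FISTA rule and $0<\tau\sigma\|K\|^2\le1$.

1. If $\tau\gamma>1+3\sqrt{\tau\sigma}\|K\|$ or $\tau\gamma\ge4$, then $\mathcal D(\hat y)-\mathcal D(y^N)$ and $\|x^N-\hat x\|^2$ are $O(1/N^2)$. If $\operatorname{dom}F^*$ is bounded, the true duality gap $G(\tilde x^N)+F(K\tilde x^N)-\mathcal D(y^N)$ is also $O(1/N^2)$.
2. For $\tau=4/\gamma$ and $\sigma=\gamma/(4\|K\|^2)$,
$$\mathcal D(\hat y)-\mathcal D(y^N)\le\frac{\gamma\|x^0-\hat x\|^2+16\gamma^{-1}\|K\|^2\|y^0-\hat y\|^2}{(N+1)^2}.$$
3. If $\tau\gamma<1$, then for every admissible $\sigma$ and $\|K\|$ there is such a problem on $\mathbb R^5\times\mathbb R^3$ for which the method does not converge from some initial point.

*Proof.* The first claim follows from Theorem 4.1 and Corollary 3.2, taking the supremum over $y\in\operatorname{dom}F^*$ for the gap. The second follows from (3.2) and $\|u\|_M^2\le2\tau^{-1}\|x\|^2+2\sigma^{-1}\|y\|^2$. The third is the first case of Theorem 5.2. ∎

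**Remark 6.2 (Dual strong convexity).** If instead $F^*$ is $\rho$-strongly convex, we may apply the results to $-\mathcal L$ with the variables exchanged. This preserves the form (1.4). The same iteration (6.1) then drives the primal objective $G(x^N)+F(Kx^N)$ to its minimum at the non-ergodic rate $O(1/N^2)$, provided that $\sigma\rho>1+3\sqrt{\tau\sigma}\|K\|$ or $\sigma\rho\ge4$.

**Remark 6.3 (Non-linear constraints).** Let $\mathcal L(x,y)=f_0(x)+\sum_jy_jf_j(x)$ for $y\ge0$, with finite convex functions $f_j$ on $\mathbb R^d$ and $f_0$ $\gamma$-strongly convex. With $B=0$, (1.3) is the inertial version of the proximal method of multipliers [22]. If a saddle point exists, Theorem 4.1 applies for every $\tau>1/\gamma$ and every fixed penalty $\sigma$.

**Remark 6.4 (Denoising).** The denoising experiment of [26] has $\tau\gamma\approx3.5$ and $\tau\sigma\|K\|^2\le0.99$. This is slightly outside our sufficient condition, which is met after reducing $\sigma$ by a third. The problems on which the FISTA rule failed there are not strongly convex.

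### 6.2 Conclusion

Strong convexity in one variable makes a corrector unnecessary once the step in that variable is long enough. For the proximal point method we have found the exact range of constant inertia, and shown that $\tau\gamma=1$ is the threshold for the FISTA rule. The same threshold decides whether some dual step length makes the inertial PDPS converge on all problems.

We have not settled the FISTA rule at $\tau\gamma=1$, or located the exact threshold of the PDPS within $[1,1+3\beta]$ for a fixed $\beta>0$. Our non-ergodic estimates concern the dual objective and the primal iterate, while the estimate of the full duality gap uses the primal average.
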